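\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\lsr}{\check{\rho}}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The lower spectral radius]{The lower spectral radius of non-negative
matrices is computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lower spectral radius is the slowest exponential growth rate of products
from a finite family of matrices. No algorithm approximates it for general
integer matrices. For non-negative matrices, the known methods come with a
guarantee only under additional hypotheses.

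We show that it can be computed, to any prescribed accuracy, for every finite
family of non-negative rational $d\times d$ matrices. Products of length at most
$n$ determine it with an a priori relative error of order $n^{-1/(4d^{2})}$, and
we give examples in which the error is at least of order $n^{-3/(d-1)}$. The
same upper bound holds for the pressure function at negative parameters. As a
consequence, the negative part of the $L^{q}$-spectrum of a self-similar measure
of finite type is computable, and so are the endpoints of the intervals of local
dimensions attached to its positive loop classes.
\end{abstract}

\maketitle

\section{Introduction}

The lower spectral radius of a family $A_{1},\dots ,A_{k}$ of $d\times d$
matrices, introduced by Gurvits \cite{G}, is
\begin{equation*}
\lsr=\lim_{n\rightarrow \infty }\min_{|w|=n}\Vert A_{w}\Vert ^{1/n},
\end{equation*}
where $A_{w}=A_{w_{1}}\cdots A_{w_{n}}$ for a word $w=w_{1}\cdots w_{n}$. In
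many applications the matrices count something, and so are non-negative. This is
the case for the growth of overlap-free words \cite{JPB}, for differences of
random Cantor sets \cite{DK}, and for the largest local dimensions of
self-similar measures with overlaps \cite{F,HHM1,HHM2}.

Each product gives an upper bound $\Vert A_{w}\Vert ^{1/|w|}$ for $\lsr$, and
the infimum of these bounds is $\lsr$. The difficulty is to know when to stop.
For the joint spectral radius, in which the minimum is replaced by a maximum,
the Berger--Wang theorem \cite{BW} supplies convergent bounds from the other
side. In contrast, Tsitsiklis and Blondel \cite{TB} proved that no algorithm
approximates $\lsr$ for integer matrices. Their proof depends on cancellation,
and for non-negative matrices they obtained only NP-hardness. This leaves the
question of whether the lower spectral radius of non-negative matrices can be
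approximated by an algorithm at all.

Several partial answers are known. Protasov, Jungers and Blondel \cite{PJB} gave
a method whose accuracy is guaranteed when the matrices preserve a second cone
embedded in the first, as strictly positive matrices do. The algorithm of
Guglielmi and Protasov \cite{GP} finds the exact value under a dominance
condition on an optimal product. Minimal row and column sums always give lower
bounds, and these are used in \cite{HHM1,HHM2}, but they need not converge. For
the pair $\diag(2,1)$, $\diag(1,2)$ they give $1$ at every length, whereas
$\lsr=\sqrt{2}$. Nor can one simply perturb to the positive case, because $\lsr$
is not continuous (see \cite{BM} for a study of this phenomenon).

In this paper we answer the question affirmatively, with no further hypothesis
on the matrices. We prove that if the ratio of any two non-zero entries in the
family is at most $R$, then for $n\geq 2^{d^{2}}$,
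\begin{equation}
\lsr\leq \min_{1\leq |w|\leq n}\Vert A_{w}\Vert ^{1/|w|}\leq \lsr\cdot
(dR)^{Cn^{-1/(4d^{2})}}.  \label{intro}
\end{equation}
Here $C$ is computable and depends only on $d$. The exponent has to decay with
the dimension, as we show that it cannot exceed $3/(d-1)$ when
$d\equiv 1\pmod 3$.

We prove the corresponding estimate for the growth rate of
$\sum_{|w|=n}(uA_{w}v)^{q}$, where $q<0$, $u$ and $v$ are fixed vectors, and the
sum is over the words with $uA_{w}v\neq 0$. Pressure functions of this kind were
used by Feng \cite{F} to describe the multifractal structure of measures of
finite type. In the last section we deduce that the $L^{q}$-spectrum of such a
measure can be computed for $q<0$. We also show that the intervals of local
dimensions studied in \cite{HHM1,HHM2} have computable endpoints.

The closest earlier work is in automata theory. Colcombet and Daviaud \cite{CD}
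showed how to approximate normalized products of tropical matrices, and Daviaud,
Guillon and Merlet \cite{DGM} deduced that the max-plus analogue of $\lsr$ can
be approximated. We also pass through max-plus matrices, and we follow \cite{CD}
in reducing to products whose factors have a common idempotent support. The bare
computability of $\lsr$ could be obtained by combining \cite{DGM} with the
blocking argument in Section \ref{sec:comp}, although we know of no place where
this has been observed. The reduction in \cite{CD} uses Simon's factorization
forests \cite{S}, whose general height bound is exponential in $d$. We instead
alter the word at a sparse set of places. This allows an induction on an
invariant due to Jecker \cite{J}, which has only about $d^{2}/2$ values, and it
is the source of the exponent in (\ref{intro}). The device of joining products
through positive blocks is taken from \cite{F,HHM1} and \cite[Section 4]{HHM2}.

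\section{Rescaling products of max-plus matrices}

\subsection{Basic definitions and notation}

Fix $d\geq 2$. Until Section \ref{sec:ex}, the letter $C$ and the constants
implied by $O(\cdot )$ depend only on $d$ and can be computed from $d$. They may
change from line to line.

In this section we work with a finite alphabet in which each letter $a$ carries
a $d\times d$ matrix $M(a)$ with entries in $[0,1]\cup \{-\infty \}$. We extend
$M$ to words by the rule
\begin{equation*}
M(xy)_{ij}=\max_{l}\left( M(x)_{il}+M(y)_{lj}\right) .
\end{equation*}
The matrix of the empty word has $0$ on the diagonal and $-\infty $ elsewhere.
The finite entries of $M(w)$ lie in $[0,|w|]$. We refer to the indices
$1,\dots ,d$ as \textit{states}.

The \textit{support} of $w$ is the relation
$\sigma (w)=\{(i,j):M(w)_{ij}>-\infty \}$. If $\cS$ denotes the monoid of all
relations on the states under composition, then $|\cS|=2^{d^{2}}$ and
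$\sigma (xy)=\sigma (x)\sigma (y)$. A shortest word with a given support has
length less than $|\cS|$, since its prefixes have distinct supports.

\begin{definition}
Let $t>0$ and $E\geq 0$. A word $w'$ is a \textbf{$(t,E)$-copy} of $w$ if
$\sigma (w')=\sigma (w)$,
\begin{equation*}
\big||w'|-t|w|\big|\leq E\quad \text{and}\quad M(w')_{ij}\leq tM(w)_{ij}+E\text{
for all }(i,j)\in \sigma (w).
\end{equation*}
We say that $w$ is \textbf{$(\alpha ,\beta )$-scalable} if, for every $t>0$, it
has a $(t,E)$-copy with $E=\alpha t|w|+\beta (1+t)$.
\end{definition}

Put $H=d(d+1)/2+1$. The aim of this section is to prove the following.

\begin{theorem}
\label{rescale}For every integer $K\geq 1$, every word is
$(C/K,CK^{3H})$-scalable.
\end{theorem}

We begin with three elementary rules.

\begin{lemma}
\label{rules}(i) If $\sigma (w')=\sigma (w)$, then $w'$ is a
$(t,|w'|+t|w|)$-copy of $w$. In particular, $w$ is $(0,|w|)$-scalable.

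(ii) If $x'$ is a $(t,E_{1})$-copy of $x$ and $y'$ is a $(t,E_{2})$-copy of $y$,
then $x'y'$ is a $(t,E_{1}+E_{2})$-copy of $xy$. In particular, a product of
$(\alpha ,\beta _{l})$-scalable words is $(\alpha ,\sum \beta _{l})$-scalable.

(iii) If $w$ has a $(1,\delta |w|)$-copy that is $(\alpha ,\beta )$-scalable,
then $w$ is $(\alpha +\delta +\alpha \delta ,\beta )$-scalable.
\end{lemma}

\begin{proof}
For (i), note that $M(w')_{ij}\leq |w'|$ and $M(w)_{ij}\geq 0$ on the support.
For (ii), apply the two hypotheses at a state $l$ that attains the maximum
defining $M(x'y')_{ij}$. For (iii), observe that a $(t,E)$-copy of a
$(1,\delta |w|)$-copy of $w$ is a $(t,E+t\delta |w|)$-copy of $w$, and that the
intermediate word has length at most $(1+\delta )|w|$.
\end{proof}

\subsection{Idempotent supports}

Let $e\in \cS$ be idempotent, so that in particular $e$ is transitive. Call a
state $c$ a \textit{loop state} if $(c,c)\in e$. If $(i,j)\in e$, then there are
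arbitrarily long $e$-paths from $i$ to $j$, and hence there is a loop state $c$
with $(i,c),(c,j)\in e$. Two loop states are equivalent if each is related to
the other. The equivalence classes will be called the \textit{classes} of $e$,
and they are partially ordered by $e$.

The \textit{rank} $\nu (e)$ is the number of classes plus the number of
unordered pairs of incomparable classes. Thus $0\leq \nu (e)\leq H-1$. The next
lemma is essentially contained in \cite{J}.

\begin{lemma}
\label{rank}Let $e,f\in \cS$ be idempotents.

(i) If $f\in \cS e\cS$, then $\nu (f)\leq \nu (e)$.

(ii) If $f\in e\cS e$ and $\nu (f)\geq \nu (e)$, then $f=e$.
\end{lemma}

\begin{proof}
Write $f=aeb$ and let $I$ be a set of representatives for the classes of $f$.
For $i\in I$ we have $(i,i)\in aeb$, so there is a loop state $\iota (i)$ of $e$
with $(i,\iota (i))\in ae$ and $(\iota (i),i)\in eb$. For $i,j\in I$, it follows
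that
\begin{equation}
(\iota (i),\iota (j))\in e\quad \Longrightarrow \quad (i,j)\in f.  \label{iota}
\end{equation}
Hence $\iota $ takes distinct classes to distinct classes and incomparable pairs
to incomparable pairs. This proves (i).

In (ii) the ranks are equal, by (i). Therefore $\iota $ is a bijection on
classes and takes comparable pairs to comparable pairs. By (\ref{iota}) it
cannot reverse the order of such a pair, so (\ref{iota}) is an equivalence. Put
\begin{equation*}
a'=\{(l,i):i\in I,\ (l,\iota (i))\in e\},\qquad b'=\{(j,l):j\in I,\ (\iota
(j),l)\in e\}.
\end{equation*}
Then $a'fb'\subseteq e$ by transitivity. The reverse inclusion holds because
every pair in $e$ can be joined through some $\iota (i)$. As $f=efe$, we obtain
$e=(ea'e)f(eb'e)$. Now $e\cS e$ is a finite monoid with identity $e$, and in a
finite monoid every factor of the identity is invertible. Thus $f$ is an
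invertible idempotent of $e\cS e$, and so $f=e$.
\end{proof}

\begin{lemma}
\label{run}Let $K\geq 1$ be an integer and let $\beta \geq 1$. Suppose that
$w_{1},\dots ,w_{m}$ are $(\alpha ,\beta )$-scalable and all have the same
idempotent support $e$. Then $w=w_{1}\cdots w_{m}$ is
$(\alpha +d/K,\,9dK^{2}\beta )$-scalable.
\end{lemma}

\begin{proof}
Let $C_{1},\dots ,C_{r}$ be the classes of $e$. For a word $x$ with support $e$,
put
\begin{equation*}
\varphi _{c}(x)=\max \{M(x)_{ij}:i,j\in C_{c}\}.
\end{equation*}
An $e$-path between two states of $C_{c}$ stays in $C_{c}$, so
$\varphi _{c}(xy)\leq \varphi _{c}(x)+\varphi _{c}(y)$ for such words. By taking
a copy of $w_{1}$ with a sufficiently small ratio, we obtain a word $y_{\ast }$
with support $e$ and length at most $2\beta $.

First, we cut up $w$. Divide the list $w_{1},\dots ,w_{m}$ into consecutive
windows of $K$ terms, with fewer than $K$ terms left over. In each window select
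a shortest term, which we call a \textit{connector}. This gives
\begin{equation*}
w=x_{0}y_{1}x_{1}\cdots y_{p}x_{p},\qquad \sum |y_{l}|\leq |w|/K,
\end{equation*}
where the $y_{l}$ are the connectors. Each \textit{group} $x_{l}$ is a possibly
empty product of at most $2K$ terms, and so is $(\alpha ,2K\beta )$-scalable.

Mark $x_{0}$ and $x_{p}$. Going from left to right, also mark $x_{l}$ whenever
the groups that follow the last marked one, up to and including $x_{l}$, have
total length greater than $|w|/K$. At most $K+1$ groups are marked. Between them
lie at most $K$ words, which we call \textit{chunks}. A chunk $z$ begins and
ends with a connector, and the total length $\ell (z)$ of its groups is at most
$|w|/K$. A connector has a non-negative entry at every pair of states of
$C_{c}$. Hence
\begin{equation}
M(z)_{ij}\geq \sum_{x}\varphi _{c}(x)\quad \text{for all }i,j\in C_{c},
\label{lower}
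\end{equation}
where $x$ runs over the non-empty groups in $z$.

Next, fix $t>0$. We construct a replacement for each chunk $z$. Let
$V(x)=(|x|,\varphi _{1}(x),\dots ,\varphi _{r}(x))$. By Carath\'{e}odory's
theorem for cones, there are at most $d+1$ non-empty groups $x^{(s)}$ in $z$,
and numbers $\kappa _{s}>0$, such that
\begin{equation*}
\sum_{x}V(x)=\sum_{s}\kappa _{s}V(x^{(s)}).
\end{equation*}
Write $t\kappa _{s}=n_{s}+t_{s}$, where $n_{s}$ is an integer and
$0\leq t_{s}<1$. The word $z'$ starts with $y_{\ast }$. It continues, for each
$s$, with $n_{s}$ repetitions of $x^{(s)}$ and, if $t_{s}>0$, with one
$(t_{s},\alpha t_{s}|x^{(s)}|+4K\beta )$-copy of $x^{(s)}$. Then
$\sigma (z')=e$. Setting
\begin{equation*}
E_{z}=\alpha t\ell (z)+(4(d+1)K+2)\beta ,
\end{equation*}
we have $\big||z'|-t\ell (z)\big|\leq E_{z}$ and
$\varphi _{c}(z')\leq t\sum_{x}\varphi _{c}(x)+E_{z}$. Together with
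(\ref{lower}), this shows that
\begin{equation}
M(z')_{ij}\leq tM(z)_{ij}+E_{z}  \label{same}
\end{equation}
if $i$ and $j$ belong to the same class. For any other $(i,j)\in e$ we use the
trivial estimate
\begin{equation}
M(z')_{ij}\leq |z'|\leq tM(z)_{ij}+E_{z}+t|w|/K.  \label{different}
\end{equation}

Finally, form $w'$ by replacing each chunk $z$ with $z'$, and each marked group
$x$ with a $(t,\alpha t|x|+2K\beta (1+t))$-copy. The support is unchanged. Given
$(i,j)\in e$, choose states at the junctions of these pieces which attain
$M(w')_{ij}$. They form a non-decreasing sequence in the preorder
$e\cup \mathrm{id}$. At a chunk to which (\ref{same}) does not apply, the
sequence increases strictly. Hence (\ref{different}) is needed at most $d-1$
times. Adding up, and using the same states to bound $M(w)_{ij}$ from below, we
get
\begin{equation*}
M(w')_{ij}\leq tM(w)_{ij}+\left( \alpha +\frac{d}{K}\right) t|w|+2K(K+1)\beta
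(1+t)+K(4(d+1)K+2)\beta .
\end{equation*}
The same error bounds $\big||w'|-t|w|\big|$, because the connectors have total
length at most $|w|/K$. The last two terms add up to at most
$(4d+10)K^{2}\beta (1+t)$, and $4d+10\leq 9d$.
\end{proof}

\subsection{Arbitrary words}

By Ramsey's theorem there is an integer $Q$, computable from $d$, such that
every colouring of the pairs from a set of $Q$ points by elements of $\cS$ has a
monochromatic triangle. Consequently, any list of $Q$ words contains a non-empty
run of consecutive words whose product has idempotent support.

Define the rank $\nu (w)$ of a word $w$ to be the least rank of an idempotent
that is the support of a non-empty factor of $w$. If there is no such factor,
put $\nu (w)=H$. The factors of $w$ have rank at least $\nu (w)$.

\begin{proof}[Proof of Theorem \ref{rescale}]
We show by induction on $h=0,\dots ,H$ that the words of rank at least $H-h$ are
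$(O(1/K),O(K^{3h}))$-scalable. Words of rank $H$ have length less than $Q$, so
the case $h=0$ follows from Lemma \ref{rules}(i). Now let $\nu (w)=r<H$, and
assume that all words of rank greater than $r$ are $(\alpha ,\beta )$-scalable,
where $\alpha =O(1/K)$ and $\beta \geq 1$. We must show that $w$ is
$(O(1/K),O(K^{3}\beta ))$-scalable.

\emph{Step 1: Choosing short idempotent factors.} Repeatedly remove from $w$ its
shortest prefix of rank $r$, until what remains has rank greater than $r$. Call
the removed words \textit{pieces}. A piece is a word of rank greater than $r$
followed by one letter, so it is $(\alpha ,\beta +1)$-scalable.

Suppose that a product of consecutive pieces has idempotent support $f$. Then
$\nu (f)\geq r$, since this product is a factor of $w$. Also $\nu (f)\leq r$ by
Lemma \ref{rank}(i), since the product contains a piece. Thus any $KQ$
consecutive pieces contain $K$ disjoint products of pieces whose supports are
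idempotents of rank $r$. Divide the pieces into windows of $KQ$, with fewer than
$KQ$ left over, and in each window select the shortest of these $K$ products. We
obtain
\begin{equation*}
w=x_{0}y_{1}x_{1}\cdots y_{p}x_{p},\qquad p\leq \sum |y_{l}|\leq |w|/K,
\end{equation*}
where each $e_{l}=\sigma (y_{l})$ is an idempotent of rank $r$ and each $x_{l}$
is $(\alpha ,O(K\beta ))$-scalable. If $p=0$ we are done.

\emph{Step 2: Dividing into stretches.} For $l\leq m$, let
$s(l,m)=\sigma (y_{l}x_{l}\cdots x_{m-1}y_{m})$. Then $s(l,l)=e_{l}$ and, since
the $e_{i}$ are idempotent, $s(l,i)s(i,m)=s(l,m)$ for $l\leq i\leq m$. We
partition $\{1,\dots ,p\}$ from left to right into intervals, called
\textit{stretches}. The stretch that starts at $l$ ends at the largest $m\geq l$
for which $e_{m}=e_{l}$ and $s(l,m)$ is invertible in $e_{l}\cS e_{l}$.

There are fewer than $Q|\cS|$ stretches. Otherwise $Q$ of their starting points
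would have the same idempotent $e$. Colouring pairs of these by $s$, we would
find starting points $l<m$ for which $s(l,m)\in e\cS e$ is idempotent. This
idempotent is the support of a factor of $w$, so its rank is at least $r$, and
it equals $e$ by Lemma \ref{rank}(ii). But then $m$ would belong to the stretch
starting at $l$.

\emph{Step 3: Altering the word.} Consider a stretch $[l,m]$. Put $e=e_{l}$ and
$g=s(l,m)$, and let $g^{-1}$ be the inverse of $g$ in $e\cS e$. For
$l\leq i\leq m$, define
\begin{equation*}
a_{i}=s(l,i),\qquad b_{i}=s(i,m)g^{-1}.
\end{equation*}
Then $a_{i}b_{i}=e$. It follows that $f=b_{i}a_{i}$ is an idempotent in
$e_{i}\cS e_{i}$ and that $e=a_{i}fb_{i}$. Lemma \ref{rank}(i) gives
$\nu (f)\geq \nu (e)=\nu (e_{i})$, and then Lemma \ref{rank}(ii) gives
\begin{equation*}
b_{i}a_{i}=e_{i}.
\end{equation*}
As $g^{-1}$ is a positive power of $g$, there are words $\hat{a}_{i}$ and
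$\hat{b}_{i}$, of length less than $|\cS|$, with supports $a_{i}$ and $b_{i}$.

Let $\tilde{w}$ be the result of replacing every $y_{i}$, in every stretch, by
$\hat{b}_{i}\hat{a}_{i}$. By Lemma \ref{rules}(i) and (ii), $\tilde{w}$ is a
$(1,\delta |w|)$-copy of $w$ with $\delta =(1+2|\cS|)/K$. The part of
$\tilde{w}$ that comes from the stretch $[l,m]$ is
\begin{equation*}
\hat{b}_{l}\,(\hat{a}_{l}x_{l}\hat{b}_{l+1})\cdots (\hat{a}_{m-1}x_{m-1}\hat{b}
_{m})\,\hat{a}_{m}.
\end{equation*}
Each word in parentheses is $(\alpha ,O(K\beta ))$-scalable and has support
\begin{equation*}
s(l,i)\,\sigma (x_{i})\,s(i+1,m)\,g^{-1}=gg^{-1}=e.
\end{equation*}
By Lemma \ref{run}, this part of $\tilde{w}$ is
$(\alpha +d/K,O(K^{3}\beta ))$-scalable. The word $\tilde{w}$ is a product of
$O(1)$ such parts and $O(1)$ of the words $x_{i}$. Parts (ii) and (iii) of Lemma
\ref{rules} now complete the induction.
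\end{proof}

\section{Computing the lower spectral radius}\label{sec:comp}

\subsection{Growth rates of non-negative products}

Let $A_{1},\dots ,A_{k}$, with $k\geq 2$, be non-negative $d\times d$ matrices
whose non-zero entries all lie in an interval $[c,cR]$, where $c>0$. Let $u$ be
a row vector and $v$ a column vector with entries in $\{0,1\}$, and put
$f(w)=uA_{w}v$. We take the norm of a matrix to be the sum of the absolute
values of its entries, so $f(w)=\Vert A_{w}\Vert $ when $u$ and $v$ consist of
ones.

Fix $\theta \geq 0$ and define
\begin{equation*}
F_{n}=-\theta \log \sum_{\substack{ |w|=n \\ f(w)>0}}f(w)^{-1/\theta }\quad
\text{if }\theta >0,\qquad F_{n}=\min_{\substack{ |w|=n \\ f(w)>0}}\log
f(w)\quad \text{if }\theta =0.
\end{equation*}
We set $F_{n}=+\infty $ if $f$ vanishes on all words of length $n$. We assume
that $f(w)>0$ for infinitely many $w$, and write
\begin{equation*}
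\lambda (\theta )=\liminf_{n\rightarrow \infty }\frac{F_{n}}{n},\qquad D=\log
(dR)+\theta \log k,\qquad \gamma =\frac{1}{4d^{2}}.
\end{equation*}

\begin{theorem}
\label{main}The following hold for every $n\geq 1$.

(i) $F_{n}\geq \lambda (\theta )n-CDn^{1-\gamma }$.

(ii) There is some $j$ with $|j-n|\leq Cn^{1-\gamma }$ and
$F_{j}\leq \lambda (\theta )j+CDn^{1-\gamma }$.
\end{theorem}

Both statements are unaffected if all the matrices are multiplied by the same
positive number, so in the proof we assume $c=1$. Then
$1\leq f(w)\leq d(dR)^{|w|}$ whenever $f(w)>0$. Hence $|F_{n}|\leq 2Dn$ whenever
$n\geq 1$ and $F_{n}$ is finite, and $|\lambda (\theta )|\leq 2D$.

\begin{lemma}
\label{compare}Suppose that $c=1$, $n,N\geq 1$ and $F_{N}<\infty $. Let
$\eta =\min (n,N)^{-\gamma }$. Then there is some $j$ such that
\begin{equation*}
|j-n|\leq C\eta n\quad \text{and}\quad F_{j}\leq \frac{n}{N}F_{N}+CD\eta n.
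\end{equation*}
\end{lemma}

\begin{proof}
Let $B=\log (dR)$, $K=\lfloor 1/\eta \rfloor $, $L=K^{2}$ and $t=n/N$. Write
$N=s+Lm$, where $0\leq s<L$. We have $1/K\leq 2\eta $ and
$1+t\leq 2n\eta ^{4d^{2}}$. Since $3H+3\leq 4d^{2}$ and $tm\leq n/L$, it follows
that
\begin{equation}
LK^{3H}(1+t)\leq 2\eta n\quad \text{and}\quad tm\log (L+2)=O(\eta n).
\label{sizes}
\end{equation}

The \textit{type} of a word $x$ of length $L$ is the matrix with entries
\begin{equation*}
\left\lceil B^{-1}\log (A_{x})_{il}\right\rceil \in \{-\infty ,0,1,\dots ,L\}.
\end{equation*}
At most $(L+2)^{d^{2}}$ types occur. For each of them, say $\xi $, let
$N_{\xi }$ be the number of words of that type, and set
\begin{equation*}
M(\xi )_{il}=\frac{B\xi _{il}+\theta \log (k^{L}/N_{\xi })}{LD}\in [0,1]\cup
\{-\infty \}.
\end{equation*}
We will apply Theorem \ref{rescale} to the alphabet of types.

Given a word $x_{0}$ of length $s$ and a word of types
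$\Xi =\xi _{1}\cdots \xi _{h}$, let $W(x_{0},\Xi )$ be the set of words
$x_{0}x_{1}\cdots x_{h}$ in which $x_{i}$ has type $\xi _{i}$. This set has
$\prod N_{\xi _{i}}$ elements. Put
\begin{equation*}
G(x_{0},\Xi )=LD\max \{M(\Xi )_{il}:(uA_{x_{0}})_{i}>0,\ v_{l}>0\}-\theta Lh\log
k.
\end{equation*}
For $w\in W(x_{0},\Xi )$, expand $f(w)$ as a sum over the states at the ends of
$x_{0},\dots ,x_{h}$. The non-zero entries of $uA_{x_{0}}$ are at least $1$ and
add up to at most $e^{LB}$. There are $d^{h}\leq e^{Bh}$ choices for the other
states, and rounding changes the logarithm of each term by at most $Bh$. Thus
$f(w)>0$ exactly when $G(x_{0},\Xi )$ is finite, and in that case
\begin{equation}
\Big|\log f(w)-\theta \log |W(x_{0},\Xi )|-G(x_{0},\Xi )\Big|\leq B(h+L).
\label{types}
\end{equation}

The words of length $N$ are partitioned into at most $k^{L}(L+2)^{d^{2}m}$ sets
$W(x_{0},\Xi )$ with $|\Xi |=m$. If $\theta >0$, choose the set that contributes
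most to the sum defining $F_{N}$. If $\theta =0$, choose one that contains a
minimizing word. By (\ref{types}),
\begin{equation*}
G(x_{0},\Xi )\leq F_{N}+B(m+L)+\theta \left( L\log k+d^{2}m\log (L+2)\right) .
\end{equation*}
As $\theta \leq 2D$, it follows from (\ref{sizes}) that
\begin{equation}
tG(x_{0},\Xi )\leq tF_{N}+O(D\eta n).  \label{pigeon}
\end{equation}

Theorem \ref{rescale} provides a $(t,E)$-copy $\Xi '$ of $\Xi $ with
$E=Ctm/K+CK^{3H}(1+t)$. By (\ref{sizes}), $LE=O(\eta n)$. Let $m'=|\Xi '|$ and
$j=s+Lm'$. Then $m'\leq tm+E=O(\eta n)$ and
\begin{equation*}
|j-n|=|(1-t)s+L(m'-tm)|\leq L(1+t)+LE=O(\eta n).
\end{equation*}
By the definition of a copy, $G(x_{0},\Xi ')$ is finite and at most
$tG(x_{0},\Xi )+2LDE$. Keeping only the words of $W(x_{0},\Xi ')$ in the
definition of $F_{j}$, we conclude from (\ref{types}) and (\ref{pigeon}) that
\begin{equation*}
F_{j}\leq G(x_{0},\Xi ')+B(m'+L)\leq tF_{N}+O(D\eta n).\qedhere
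\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Fix $N$ with $F_{N}<\infty $. The bounds on $|F_{N}|$ and
$|\lambda (\theta )|$ deal with any bounded range of $N$, so we may assume that
$CN^{-\gamma }\leq 1/2$ for the constant of Lemma \ref{compare}. Apply that
lemma with $n\rightarrow \infty $. Then $j\rightarrow \infty $ and
$n/j=1+O(N^{-\gamma })$, so that
\begin{equation*}
\lambda (\theta )\leq \liminf F_{j}/j\leq F_{N}/N+O(DN^{-\gamma }).
\end{equation*}

(ii) Fix $n$, and apply the lemma along a sequence of $N$ for which
$F_{N}/N\rightarrow \lambda (\theta )$. One value of $j$ occurs infinitely
often. It satisfies $|j-n|\leq Cn^{1-\gamma }$ and
\begin{equation*}
F_{j}\leq \lambda (\theta )n+CDn^{1-\gamma }=\lambda (\theta )j+O(Dn^{1-\gamma
}).\qedhere
\end{equation*}
\end{proof}

\begin{corollary}
\label{algorithm}There is an algorithm which, given rational matrices $A_{i}$
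and vectors $u,v$ as above, and rational numbers $\theta \geq 0$ and
$\varepsilon >0$, computes $\lambda (\theta )$ to within $\varepsilon $.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main}(i) at each $j\in [n,3n]$ and Theorem \ref{main}(ii) at
$2n$. Once $n$ exceeds a bound computable from $d$, we get
\begin{equation*}
\Big|\min_{n\leq j\leq 3n}F_{j}/j-\lambda (\theta )\Big|\leq CDn^{-\gamma }.
\qedhere
\end{equation*}
\end{proof}

\begin{corollary}
\label{lsr}Every finite family of non-negative $d\times d$ matrices satisfies
(\ref{intro}) for all $n\geq 2^{d^{2}}$. In particular, there is an algorithm
that approximates the lower spectral radius of any finite family of non-negative
rational matrices with any prescribed relative error.
\end{corollary}

\begin{proof}
The first inequality follows from submultiplicativity. If some product vanishes,
then so does one of length at most $2^{d^{2}}$, and all three terms are zero.
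Otherwise take $f(w)=\Vert A_{w}\Vert $ and $\theta =0$, repeating a matrix if
$k=1$. Then $\lambda (0)=\log \lsr$ and $D=\log (dR)$. If $n$ is large in terms
of $d$, Theorem \ref{main}(ii), applied at $\lfloor n/2\rfloor $, gives
$j\in [n/4,n]$ with $F_{j}/j\leq \log \lsr+O(Dn^{-\gamma })$. For the remaining
$n$ it suffices to note that $\lsr\geq c$ and $\Vert A_{1}\Vert \leq d^{2}cR$.
\end{proof}

\subsection{Examples and counterexamples}\label{sec:ex}

We first show that the exponent in (\ref{intro}) must tend to zero with $d$,
even if norms are replaced by the smaller spectral radii $\spr(A_{w})$.

\begin{example}
\label{slow}Let $h\geq 1$ and $d=3h+1$. For $a\in \{0,1,\dots ,h\}$, let $A_{a}$
be block diagonal with blocks numbered $0,\dots ,h$. Block $0$ is the scalar $1$
if $a=0$ and $2$ otherwise. For $1\leq i\leq h$, block $i$ is
\begin{equation*}
\begin{bmatrix}
1 & 0 & 0 \\
0 & 2 & 0 \\
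0 & 0 & 1
\end{bmatrix}
\text{ if }a<i,\qquad
\begin{bmatrix}
1 & 1 & 0 \\
0 & 0 & 1 \\
0 & 0 & 1
\end{bmatrix}
\text{ if }a=i,\qquad
\begin{bmatrix}
1 & 1 & 1 \\
1 & 1 & 1 \\
1 & 1 & 1
\end{bmatrix}
\text{ if }a>i.
\end{equation*}
We claim that $\lsr=1$, while every word $w$ of length $n\geq 1$ satisfies
\begin{equation}
\log _{2}\spr(A_{w})^{1/n}\geq \tfrac{1}{2}n^{-1/h}=\tfrac{1}{2}n^{-3/(d-1)}.
\label{slowrate}
\end{equation}

Block $0$ shows that $\lsr\geq 1$. Given $N\geq 2$, let $V_{1}=0^{N-1}$ and
$V_{i+1}=(V_{i}\,i)^{N-1}V_{i}$, so that $|V_{i}|=N^{i}-1$. Block $i\geq 1$ of
$A_{V_{i+1}}$ has norm at most $(N+2)2^{N^{i}}$. The word $V_{h+1}$ consists of
$N^{h-i}$ repetitions of $V_{i+1}$, separated by letters greater than $i$. It
has $N^{h}-1$ non-zero letters. Hence $\log \Vert A_{V_{h+1}}\Vert =O(N^{h})$,
and letting $N\rightarrow \infty $ gives $\lsr=1$.

To prove (\ref{slowrate}), write $b=\log _{2}\spr(A_{w})$. If $w$ does not
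contain the letter $h$, then block $h$ gives $b\geq n$. Otherwise we may rotate
$w$ so that it ends with $h$. Cutting $w$ after every letter that is at least
$i$ divides it into words that we call $i$-segments. Let $\ell _{i}(x)$ be the
length of the $i$-segment containing position $x$. Thus $\ell _{0}(x)=1$ and
$\ell _{h}(x)\leq n$.

By block $0$, the number of non-zero letters, which is
$\sum_{x}1/\ell _{1}(x)$, is at most $b$. For $1\leq i<h$, block $i$ admits a
closed path that stays in its second state along a longest $i$-segment of every
$(i+1)$-segment. It gains a factor $2$ from each letter of that $i$-segment but
the last. There are at most $b$ of the $(i+1)$-segments, so these longest
$i$-segments have total length at most $2b$. This total is at least
$\sum_{x}\ell _{i}(x)/\ell _{i+1}(x)$. By the inequality of arithmetic and
geometric means,
\begin{equation*}
2hb\geq \sum_{x}\sum_{i=0}^{h-1}\frac{\ell _{i}(x)}{\ell _{i+1}(x)}\geq
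\sum_{x}h\,\ell _{h}(x)^{-1/h}\geq hn^{1-1/h},
\end{equation*}
as claimed.
\end{example}

\begin{remark}
Approximation cannot be improved to exact comparison, as one sees by adapting an
argument of Blondel and Tsitsiklis \cite{BT}. Suppose we are given rational
stochastic matrices $P_{a}$, a rational probability vector $u$ and a vector $v$
of zeros and ones. It is undecidable whether $uP_{w}v<1/2$ for some word $w$
\cite{P,CL}. Adjoin the matrix $2vu$ to the family. If such a word exists, then
$\spr(2vuP_{w})<1$. If not, every product has norm at least $1$. Hence it is
undecidable whether $\lsr<1$.
\end{remark}

\begin{remark}
The algorithm of Corollary \ref{lsr} extends to rational matrices that preserve
a given rational polyhedral cone which is pointed and has non-empty interior.
Indeed, let the columns of $V$ be non-zero generators of the cone. Then
$A_{a}V=VB_{a}$ for some non-negative rational matrices $B_{a}$, and
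$\Vert A_{w}\Vert $ is comparable to $\Vert B_{w}\Vert $. It does not extend to
arbitrary cones. The maps $X\mapsto A_{a}XA_{a}^{T}$ preserve the positive
semidefinite cone for any real $A_{a}$, and their lower spectral radius is
$\lsr^{2}$, so the negative result of \cite{TB} applies to them.
\end{remark}

\section{Measures of finite type}

\subsection{The $L^{q}$-spectrum for negative $q$}

Let $S_{a}(x)=\varrho x+d_{a}$ for $a=1,\dots ,k$, where $k\geq 2$,
$0<\varrho <1$ and $0=d_{1}<\dots <d_{k}$. Let $\mu $ be the self-similar
measure with probabilities $p_{a}>0$. Its support $X$ has convex hull
$[0,\delta ]$, where $\delta =d_{k}/(1-\varrho )$. For words $y,w$ of length
$n$, put
\begin{equation*}
\Delta (y,w)=\varrho ^{-n}(S_{y}(0)-S_{w}(0)).
\end{equation*}
The measure is of \textit{finite type} (see \cite{NW,F,HHM1}) if the set
$\Gamma $ of values of $\Delta $ in $[-\delta ,\delta ]$ is finite. This holds,
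for instance, when $1/\varrho $ is a Pisot number and the $d_{a}$ belong to
$\mathbb{Q}(\varrho )$.

Let $\Theta (q,r)$ be the supremum of $\sum_{i}\mu (B(x_{i},r))^{q}$ over all
families of disjoint closed balls of radius $r$ with centres in $X$.

\begin{theorem}
\label{Lq}Let $\mu $ be of finite type and let $q<0$. Then the limits
\begin{equation*}
\tau (q)=\lim_{r\rightarrow 0}\frac{\log \Theta (q,r)}{\log r}\quad \text{and}
\quad \dim _{M}\mu =\lim_{r\rightarrow 0}\frac{\log \inf_{x\in X}\mu (B(x,r))}{
\log r}
\end{equation*}
exist, and both are approached at the rate $O(|\log r|^{-\gamma })$ for some
$\gamma >0$. If $\varrho $ and the $d_{a}$ are algebraic, and $q$ and the
$p_{a}$ are rational, then both limits can be computed from these data to any
prescribed accuracy.
\end{theorem}

\begin{proof}
In this proof the implied constants may depend on $\mu $ and $q$. We have
\begin{equation*}
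\Delta (ya,wb)=(\Delta (y,w)+d_{a}-d_{b})/\varrho .
\end{equation*}
Since $|d_{a}-d_{b}|\leq (1-\varrho )\delta $, a value outside
$[-\delta ,\delta ]$ never returns to that interval. Let $P_{b}$ be the matrix
indexed by $\Gamma $ whose $(\Delta ,\Delta ')$ entry is $p_{a}$ if
$\Delta '=(\Delta +d_{a}-d_{b})/\varrho $, and is $0$ if there is no such $a$.
The sum of row $0$ of $P_{w}$ is
\begin{equation*}
g(w)=\sum \{p_{y}:|y|=|w|,\ |\Delta (y,w)|\leq \delta \}>0.
\end{equation*}

Call $w$ \textit{canonical} if it is lexicographically first among the words $y$
of its length with $S_{y}=S_{w}$. The other words are recognized by a
non-deterministic finite automaton, which guesses $y$ and records both
$\Delta \in \Gamma $ and whether $y$ has already become smaller than $w$. Hence
the canonical words are recognized by a deterministic finite automaton. Let
$A_{b}$ be the tensor product of $P_{b}$ with the transition matrix of this
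automaton for the letter $b$. With the evident vectors $u$ and $v$, the function
$f(w)=uA_{w}v$ equals $g(w)$ on canonical words and vanishes on all others.

Take $\theta =-1/q$ and $\Phi (r)=-\theta \log \Theta (q,r)$ for the first
limit. For the second, take $\theta =0$ and
$\Phi (r)=\log \inf_{x\in X}\mu (B(x,r))$. Choose $z\in X\cap (0,\delta )$ and
$0<\kappa <\min (z,\delta -z)$ such that $2\kappa $ is less than every positive
element of $\Gamma $. We claim that
\begin{equation}
\Phi (r)\leq F_{n}\text{ if }r\leq \kappa \varrho ^{n},\qquad \Phi (r)\geq F_{n}
\text{ if }r\geq 2\delta \varrho ^{n}.  \label{sandwich}
\end{equation}
In the first case, the balls $B(S_{w}(z),r)$, for canonical $w$ of length $n$,
are disjoint. Each lies in $S_{w}([0,\delta ])$, and so has measure at most
$g(w)$. In the second case, every $x\in X$ lies in $S_{w}(X)$ for a canonical
$w$ of length $n$. The ball $B(x,r)$ contains $S_{y}(X)$ whenever
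$|\Delta (y,w)|\leq \delta $, so its measure is at least $g(w)$, and disjoint
balls give different words $w$. This proves (\ref{sandwich}).

By (\ref{sandwich}), there is some $n_{0}$ such that $F_{n}\leq F_{j}$ whenever
$j\leq n-n_{0}$. For large $n$, apply Theorem \ref{main}(ii) at
$n-n_{0}-\lceil Cn^{1-\gamma }\rceil $ and Theorem \ref{main}(i) at $n$. This
gives $F_{n}=\lambda (\theta )n+O(n^{1-\gamma })$. Using (\ref{sandwich}) again,
\begin{equation*}
\frac{\Phi (r)}{\log r}=\frac{\lambda (\theta )}{\log \varrho }+O(|\log
r|^{-\gamma }).
\end{equation*}
Thus $\tau (q)=q\lambda (-1/q)/\log \varrho $ and
$\dim _{M}\mu =\lambda (0)/\log \varrho $.

For algebraic data, $\Gamma $ can be found by iterating the recursion from $0$
until no new value in $[-\delta ,\delta ]$ appears. The matrices $A_{b}$ can
then be written down, and Corollary \ref{algorithm} applies.
\end{proof}

\subsection{Endpoints of intervals of local dimensions}

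We recall what is needed from \cite{HHM1,HHM2}. To a measure of finite type, on
the line or on the torus, one associates a finite directed graph of
characteristic vectors. Each edge carries a non-negative rectangular transition
matrix with no zero column, and $T(\omega )$ denotes the product of these along
a path $\omega $. A \textit{loop class} is a strongly connected set of vertices.
It is \textit{positive} if $T(\omega )$ is strictly positive for some path
$\omega $ in the class.

Assume that the probabilities are regular, that is,
$p_{1}=p_{k}=\min p_{a}$, and that the support is an interval or the whole
torus. By \cite[Section 5]{HHM1} and \cite[Section 3]{HHM2}, the local
dimensions at the points of a positive loop class form a closed interval. This
interval is the closure of the set of numbers
\begin{equation}
\frac{\log \spr(T(\omega ))}{|\omega |\log \varrho },  \label{periodic}
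\end{equation}
where $\omega $ is a closed path in the class and $|\omega |$ is its number of
edges.

\begin{corollary}
Under these assumptions, suppose that $\varrho $ is algebraic and the
probabilities are rational. Then both endpoints of the interval can be computed
from the transition matrices to any prescribed accuracy.
\end{corollary}

\begin{proof}
Take the edges of the class as letters. Place the transition matrix of each edge
in the corresponding block of a square matrix whose blocks are indexed by the
vertices, and fill the other blocks with zeros. Then $f(w)=\Vert A_{w}\Vert $
equals $\Vert T(w)\Vert >0$ if $w$ is a path, and vanishes otherwise.

Repeating a closed path $\omega $ shows that
$\lambda (0)\leq |\omega |^{-1}\log \spr(T(\omega ))$. Conversely, any path $w$
can be completed to a closed path $\omega $ by a bounded number of edges, and
then $\spr(T(\omega ))$ is at most a constant times $\Vert T(w)\Vert $. Hence
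the supremum of the numbers (\ref{periodic}) is $\lambda (0)/\log \varrho $,
which is computable by Corollary \ref{algorithm}.

By \cite{BW}, their infimum is $\log \hat{\rho}/\log \varrho $, where
$\hat{\rho}$ is the joint spectral radius of the same family. As is well known,
$\hat{\rho}$ can be computed by bounding it from below by spectral radii and
from above by norms.
\end{proof}

\begin{remark}
The constant $C$ produced by our proof is very large, and we make no claim that
these algorithms are practical. We also do not know the optimal exponent in
(\ref{intro}). For $d\equiv 1\pmod 3$, Corollary \ref{lsr} and Example
\ref{slow} place it between $1/(4d^{2})$ and $3/(d-1)$.
\end{remark}

\end{document}
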